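\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks
\begin{document}

\title{A characterization of the $L^2$-regular convex bodies\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A convex body $C\subset\mathbb R^d$ is \emph{$L^2$-regular} if the number of integer points in a randomly rotated and translated copy of $\rho C$ has variance at least $c\rho^{d-1}$ for all large $\rho$. G.~Travaglini and M.~R.~Tupputi determined the $L^2$-regular polygons. We give a necessary and sufficient condition which applies to every convex body in every dimension $d\ge2$, with no smoothness assumption.

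In particular, a polytope fails to be $L^2$-regular exactly when each facet and the opposite one are the bases of a right prism. A planar convex body fails exactly when it is the convex hull of a closed, centrally symmetric null subset of a circle. A strictly convex or $C^1$ body fails exactly when it is a ball and $d\equiv1\pmod 4$. The main step is an asymptotic formula for the spherical average of $|\widehat{\chi_C}|^2$, valid for all convex bodies and with no averaging over the radius.
\end{abstract}

\section{Introduction}

Let $d\ge2$ and let $C\subset\mathbb R^d$ be a convex body, that is, a compact convex set with interior points. For $\rho\ge1$, $\sigma\in SO(d)$ and $t\in\mathbb T^d=\mathbb R^d/\mathbb Z^d$ consider the discrepancy
\[
D_C^\rho(\sigma,t):=\operatorname{card}\big(\mathbb Z^d\cap(\rho\sigma(C)+t)\big)-\rho^d|C| .
\]
We write $\|D_C^\rho\|$ for its norm in $L^2(SO(d)\times\mathbb T^d)$, both groups having mass one. The letter $c$ stands for positive constants, not always the same, which may depend on $C$.

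The study of $\|D_C^\rho\|$ by Fourier series goes back to D.~Kendall \cite{K}; see \cite{Schlie} for a recent survey. Let $\Sigma$ be the unit sphere, with surface measure $d\theta$. Put $e(s):=e^{2\pi is}$, $\widehat f(\xi):=\int f(x)e(-\xi\cdot x)\,dx$ and
\[
\Phi(\rho):=2\pi^2\rho^{d+1}\int_\Sigma|\widehat{\chi_C}(\rho\theta)|^2\,d\theta .
\]
Parseval's identity in the variable $t$ gives
\begin{equation}\label{parseval}
\|D_C^\rho\|^2=\frac{\rho^{d-1}}{2\pi^2|\Sigma|}\sum_{0\ne k\in\mathbb Z^d}\frac{\Phi(\rho|k|)}{|k|^{d+1}} .
\end{equation}
The function $\Phi$ is bounded, by a theorem of A.~Podkorytov in the plane and of L.~Brandolini, S.~Hofmann and A.~Iosevich \cite{BHI} in general. Hence $\|D_C^\rho\|\le c\rho^{(d-1)/2}$. On average over $\rho$ this is the true order, with a constant given by the surface area; see J.~Jan\'a\v cek \cite{J}. We determine when it is the true order at every large $\rho$.

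\section{$L^2$-regularity of convex bodies}

Following \cite{TT}, we call $C$ \emph{$L^2$-regular} if
\[
\liminf_{\rho\to\infty}\rho^{-(d-1)/2}\|D_C^\rho\|>0,
\]
and \emph{$L^2$-irregular} otherwise.

By a theorem of L.~Parnovski and A.~Sobolev \cite{PS}, the ball is irregular exactly when $d\equiv1\pmod4$. Simplices are regular \cite{BCT}, and so is any polytope with a facet parallel to no other facet. A smooth body with positive curvature is regular if it has no centre of symmetry or if $d\not\equiv1\pmod4$ \cite{BCGT}. The converse proved in \cite{BCGT} concerns the average over translations alone; we shall see that it does not survive the average over rotations.

In the plane, G.~Travaglini and M.~R.~Tupputi \cite{TT} proved that the irregular polygons are the centrally symmetric ones inscribed in a circle. By \cite{BRT}, no other planar body with piecewise smooth boundary is irregular. The case of higher dimensional polytopes was left open in \cite{TT}.

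Two examples indicate what to expect. For the unit square and the unit disc one has, respectively,
\[
\Phi(\rho)=4-4\cos(2\pi\rho)+o(1),\qquad \Phi(\rho)=2\pi-2\pi\cos(4\pi\rho-\pi/2)+o(1).
\]
The constant term is the perimeter. The frequency is the length of the \emph{double normals}, the chords orthogonal to the boundary at both ends. For the disc, curvature shifts the phase, so that $\Phi(\rho)$ and $\Phi(2\rho)$ are never both small. For piecewise smooth interfaces, expansions of this kind are known in small-angle scattering as Porod's law and its oscillatory corrections \cite{Ci,DS}.

The same quantities make sense for any convex body. Let $S$ be the surface measure and $h$ the support function of $C$. By Alexandrov's theorem, $\partial C$ is twice differentiable at almost every point $x$. At such a point let $n(x)$ be the outer unit normal, $W(x)$ the shape operator, and $\kappa_1(x),\dots,\kappa_{d-1}(x)\ge0$ its eigenvalues. We put
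\begin{align*}
w(x)&:=h(n(x))+h(-n(x)), & Tx&:=x-w(x)n(x),\\
J(x)&:=\prod_{i=1}^{d-1}|1-w(x)\kappa_i(x)|, & m(x)&:=\operatorname{card}\{i:\kappa_i(x)\ne0\}.
\end{align*}
Thus $w(x)$ is the width of $C$ in the direction $n(x)$, and $Tx$ is the projection of $x$ on the opposite supporting hyperplane. Let $\Gamma$ be the set of these points $x$ for which $Tx\in C$, so that $[x,Tx]$ is a double normal. We shall see that $J$ is the Jacobian of $T$ on $\Gamma$.

A \emph{facet} is a face of dimension $d-1$. A convex body has at most countably many facets.

\begin{definition}
Let $\mathfrak P_d$ be the family of the convex bodies in $\mathbb R^d$ which have a centre of symmetry, and in which every facet (if there is any) is symmetric about the orthogonal projection of the centre on its hyperplane.
\end{definition}

\section{Statements of the results}

\begin{theorem}\label{main}
A convex body $C\subset\mathbb R^d$ is $L^2$-irregular if and only if the following conditions hold.
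\begin{itemize}
\item[(a)] For almost every $x\in\partial C$ we have $Tx\in C$ and $J(x)=1$.
\item[(b)] For almost every $x\in\partial C$ the integer $m(x)$ is divisible by $4$.
\item[(c)] There is a sequence $\rho_j\to\infty$ such that, for every $k\in\mathbb Z^d$, we have $e(\rho_j|k|w(x))\to1$ almost everywhere on $\partial C$.
\end{itemize}
Condition (c) follows from (a) and (b) if $d\le5$. It also follows from them, in every dimension, if $\partial C$ is of class $C^1$ outside a closed null set.
\end{theorem}

In the following cases the conditions become explicit.

\begin{corollary}\label{poly}
A convex polytope $P\subset\mathbb R^d$ is $L^2$-irregular if and only if $P\in\mathfrak P_d$. Equivalently, for every facet $F$ some other facet is a translate of $F$ by a vector orthogonal to $F$.
\end{corollary}

For $d=2$ this is the theorem of \cite{TT}. For $d=3$, being symmetric and inscribed in a sphere is neither sufficient nor necessary. The regular octahedron is $L^2$-regular, while the rhombic dodecahedron, which has no circumscribed sphere, is $L^2$-irregular.

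\begin{corollary}\label{low}
Let $C\subset\mathbb R^d$ be any convex body.
\begin{itemize}
\item[(i)] If $d\le4$, then $C$ is $L^2$-irregular if and only if $C\in\mathfrak P_d$ and its facets cover almost all of $\partial C$.
\item[(ii)] If $d=5$, then $C$ is $L^2$-irregular if and only if $C\in\mathfrak P_5$ and, at almost every boundary point outside the facets, the normal line passes through the centre.
\item[(iii)] If $d=2$, then $C$ is $L^2$-irregular if and only if it is the convex hull of a closed subset of a circle which has length zero and is symmetric about the centre.
\end{itemize}
\end{corollary}

\begin{corollary}\label{smooth}
Let $C\subset\mathbb R^d$ be strictly convex, or have $C^1$ boundary. Then $C$ is $L^2$-irregular if and only if it is a ball and $d\equiv1\pmod4$.
\end{corollary}

Theorem \ref{main} also shows that a product of balls of dimensions $d_1,\dots,d_s$ is irregular exactly when every $d_i\equiv1\pmod4$. This covers both the cube and the ball.

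For polytopes we have a quantitative statement. In \cite{TT} it is proved for $d=2$, with $1/(32+\varepsilon)$ in place of $1/4$.

\begin{proposition}\label{rate}
If $P\in\mathfrak P_d$ is a polytope, there is a sequence $\rho_u\to\infty$ such that
$\|D_P^{\rho_u}\|\le c\,\rho_u^{(d-1)/2}\log^{-1/4}\rho_u$.
\end{proposition}

The equivalence in Theorem \ref{main} comes from the following formula.

\begin{theorem}\label{asym}
For every convex body $C\subset\mathbb R^d$, as $\rho\to\infty$,
\[
\Phi(\rho)=S(\partial C)-\int_\Gamma\sqrt{J(x)}\,\cos\Big(2\pi\rho\,w(x)-\frac\pi2m(x)\Big)\,dS(x)+o(1).
\]
\end{theorem}

The assertions about condition (c) come from three lemmas. We say that a function is \emph{countably valued} on a subset of $\partial C$ if it takes only countably many values there, after a null set is removed.

\begin{lemma}\label{C1}
If (a) holds, then $w$ is locally constant on every open part of $\partial C$ which is of class $C^1$.
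\end{lemma}

\begin{lemma}\label{flat}
If (a) holds, then almost every point with $m(x)=0$ lies in a facet.
\end{lemma}

\begin{lemma}\label{top}
If (a) holds and $d\ge3$, then $w$ is countably valued on the set where $m(x)=d-1$.
\end{lemma}

\section{Notation and preliminary arguments}

Put $N:=d-1$ and assume that the origin is interior to $C$. We refer to \cite{Sch} for standard facts on convex bodies. Let $C_\varepsilon$ be the outer parallel body at distance $\varepsilon>0$. Since the nearest point map onto $C$ is $1$-Lipschitz, every Borel function $f\ge0$ satisfies
\begin{equation}\label{parallel}
\int_{\partial C}f(x+\varepsilon n(x))\,dS(x)\le\int_{\partial C_\varepsilon}f\,dS .
\end{equation}

A convex function agrees with a $C^2$ function outside a set of arbitrarily small measure (see \cite{A}). We apply this to the gauge of $C$, restricted to finitely many affine hyperplanes, and use a partition of unity on $\Sigma$. For every $\delta>0$ we obtain a hypersurface $M$ and a compact set $K$ with
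\begin{equation}\label{lusin}
\begin{gathered}
M=\{r(\omega)\omega:\omega\in\Sigma\},\qquad 0<r\in C^2(\Sigma),\\
K\subset M\cap\partial C,\qquad S(\partial C\setminus K)<\delta .
\end{gathered}
\end{equation}
We do not require $M$ to be convex. We take $K$ to consist of density points of $M\cap\partial C$ at which $\partial C$ is twice differentiable. Then $M$ and $\partial C$ have the same $n$ and $W$ on $K$.

If $x,x'\in\Gamma$, then $w(x')\ge(x-Tx)\cdot n(x')=w(x)\,n(x)\cdot n(x')$. Exchanging the two points we get
\begin{equation}\label{quad}
|w(x)-w(x')|\le c\,|n(x)-n(x')|^2\qquad(x,x'\in\Gamma).
\end{equation}

\begin{lemma}\label{T}
For every Borel set $A\subset\partial C$,
\begin{equation}\label{area}
\int_{\{x\in\Gamma:\,Tx\in A\}}J\,dS\le S(A).
\end{equation}
Moreover there is a null set $Z\subset\partial C$ with the following property. If $x\in\Gamma$ and $x,Tx\notin Z$, then $J(x)J(Tx)=1$, $m(Tx)=m(x)$, and every non-zero principal curvature at $Tx$ exceeds $1/w(x)$.
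\end{lemma}

\begin{proof}
Let $M_j,K_j$ be as in (\ref{lusin}) with $\delta=1/j$. The formulas for $w$ and $T$, with the normal of $M_j$, define Lipschitz maps on $M_j$. By (\ref{quad}), at almost every point of $\Gamma\cap K_j$ we have $dw=0$, hence $dT=I-wW$, and the Jacobian is $J$. If $x\in\Gamma$ and the normal at $y=Tx$ is unique, then $n(y)=-n(x)$, so $y$ determines $x$. Thus almost every $y$ has at most one preimage in $\Gamma$, and the area formula gives (\ref{area}).

At almost every point of $\{x\in\Gamma\cap K_i:Tx\in K_j\}$ we may differentiate the identity $n(Tx)=-n(x)$. This gives $W(Tx)(I-wW(x))=-W(x)$, that is,
\[
(I-wW(Tx))(I-wW(x))=I .
\]
Let $Z$ consist of the exceptional points, for all $i,j$, and of the points outside $\bigcup K_j$. The two factors are inverse to each other and have eigenvalues at most $1$. So corresponding eigenvalues are both equal to $1$ or both negative, and the assertions follow.
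\end{proof}

Now let $X$ be either $\partial C$ or one of the hypersurfaces $M$. For an amplitude $a(x,\theta)$ on $X\times\Sigma$ we set
\[
R_\rho a(\theta):=\rho^{N/2}\int_Xa(x,\theta)e(-\rho\theta\cdot x)\,dS(x),\qquad
[a]^2:=\int_X\|a(x,\cdot)\|_{C^q(\Sigma)}^2\,dS(x).
\]
We fix $q=q(d)$ so large that the expansion $a=\sum a_j(x)Y_j(\theta)$ in spherical harmonics satisfies $\sum\|a_j\|_{L^2(X)}\|Y_j\|_\infty\le c[a]$. A bound for $R_\rho$ from $L^2(A)$ to $L^2(\Omega)$, where $A\subset X$ and $\Omega\subset\Sigma$, then extends to amplitudes depending on $\theta$, with $c[a]$ in place of the $L^2$ norm. We write $\|R_\rho a\|$ for the norm in $L^2(\Sigma)$. By the divergence theorem, for $X=\partial C$,
\begin{equation}\label{div}
2\Phi(\rho)=\|R_\rho(\theta\cdot n)\|^2 .
\end{equation}

\begin{lemma}\label{trans}
If $a(x,\theta)=0$ whenever $|\theta\cdot n(x)|<\varepsilon$, then $\|R_\rho a\|\le c_{X,\varepsilon}[a]$.
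\end{lemma}

\begin{proof}
Split $X$ into finitely many Borel sets $A$, each with a unit vector $v$ such that
\[
|n(x)-v|\le\varepsilon/4,\qquad |(x-y)\cdot v|\le\varepsilon|x-y|/4\qquad(x,y\in A).
\]
On $M$ it is enough to take small sets. On $\partial C$ the first inequality implies the second, because $(y-x)\cdot n(x)\le0\le(y-x)\cdot n(y)$.

The function $R_\rho(\chi_Aa)$ is supported in $\Omega=\{|\theta\cdot v|\ge3\varepsilon/4\}$. Take a smooth $\psi\ge\chi_\Omega$ supported in $\{|\theta\cdot v|\ge\varepsilon/2\}$. The directions of the chords of $A$ stay away from the support of $\psi$, so integration by parts gives
\[
\Big|\rho^N\int_\Sigma\psi(\theta)e(\rho\theta\cdot(y-x))\,d\theta\Big|\le c_\varepsilon\rho^N(1+\rho|x-y|)^{-N-1}\qquad(x,y\in A).
\]
A ball of radius $s$ meets $X$ in measure at most $c_Xs^N$. By Schur's test, $R_\rho$ is bounded from $L^2(A)$ to $L^2(\Omega)$ uniformly in $\rho$.
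\end{proof}

\begin{lemma}\label{trace}
For $X=\partial C$ we have $\|R_\rho a\|\le o(\rho^{1/2})[a]$, uniformly in $a$.
\end{lemma}

\begin{proof}
It suffices to treat $a=f(x)$. The adjoint operator sends $g\in L^2(\Sigma)$ to the restriction to $\partial C$ of
\[
G(x)=\rho^{N/2}\int_\Sigma g(\theta)e(\rho\theta\cdot x)\,d\theta .
\]
Let $\|g\|_2=1$. Cutting $\Sigma$ into caps and applying Plancherel's theorem on parallel hyperplanes, we get $\|G\|_{L^2(C_1)}\le c$ and $\|\nabla G\|_{L^2(C_1)}\le c\rho$. The divergence theorem for the field $|G|^2x$ yields $\int_{\partial C}|G|^2dS\le c\rho$. Hence, for all amplitudes,
\begin{equation}\label{crude}
\|R_\rho a\|\le c\rho^{1/2}[a].
\end{equation}

Choose $\eta\in C_c^\infty(0,1)$ with $\widehat\eta(s)=1+O(s^{q+1})$ at $0$, and $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $L\ge1$, $0<\varepsilon<1$ and $s=\theta\cdot n(x)$ write
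\[
f=f\,\widehat\eta(Ls)+f\,(1-\widehat\eta(Ls))\psi(s/\varepsilon)+f\,(1-\widehat\eta(Ls))(1-\psi(s/\varepsilon)).
\]
This splits $R_\rho$ into three operators. The adjoint of the first sends $g$ to $\int_0^1\overline{\eta(t)}\,G(x+tLn(x)/\rho)\,dt$. By (\ref{parallel}) and the coarea formula, for $\rho\ge L$ the squared norm of this function is at most
\[
\frac{c\rho}L\int_0^{L/\rho}\int_{\partial C_t}|G|^2\,dS\,dt\le\frac{c\rho}L\int_{C_1}|G|^2\le\frac{c\rho}L .
\]
The second multiplier has $C^q$ norm at most $c_L\varepsilon$, and we use (\ref{crude}). To the third we apply Lemma \ref{trans}. Therefore the norm of $R_\rho$ is at most $(cL^{-1/2}+c_L\varepsilon)\rho^{1/2}+c_{L,\varepsilon}$. Now take $L$ large and then $\varepsilon$ small.
\end{proof}

Fix a smooth, real, odd function $\beta$ which vanishes on $[-1/2,1/2]$ and satisfies $\beta(s)=s$ near $\pm1$. The next lemma removes the directions almost tangent to $\partial C$. Integration by parts at the scale $1/\rho$ is the device used for upper bounds in \cite{BHI} and \cite{IMM}; here Lemma \ref{trace} makes the resulting error tend to zero.

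\begin{lemma}\label{tangent}
For $X=\partial C$ we have $2\Phi(\rho)=\|R_\rho(\beta(\theta\cdot n))\|^2+o(1)$.
\end{lemma}

\begin{proof}
Let $b(s)=s-\beta(s)$. By (\ref{div}) and Lemma \ref{trans} it is enough to show that $\|R_\rho(b(\theta\cdot n))\|\to0$. After a partition of unity and a rotation we have to consider
\[
\rho^{N/2}\int_{\mathbb R^N}\zeta(z)B(\nabla\phi(z),\theta)\,e\big(-\rho(\theta'\cdot z+\theta_d\phi(z))\big)\,dz .
\]
Here $\theta=(\theta',\theta_d)$, $\zeta$ is Lipschitz with compact support, $\phi$ is convex and Lipschitz near this support, and
\[
B(p,\theta)=b(\theta\cdot n_p)\sqrt{1+|p|^2},\qquad n_p=(p,-1)/\sqrt{1+|p|^2}.
\]
The vector $\theta'+\theta_dp$ vanishes only for $\theta=\pm n_p$, and $B$ vanishes near these points. So $B=V(p,\theta)\cdot(\theta'+\theta_dp)$ with $V$ smooth.

Let $p=\nabla\phi$ and let $p_\rho$ be its mollification at scale $1/\rho$. Integrating by parts, we replace the amplitude $\zeta B$ by
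\[
\zeta\,\big(V(p,\theta)-V(p_\rho,\theta)\big)\cdot(\theta'+\theta_dp)+\frac1{2\pi i\rho}\operatorname{div}_z\big(\zeta V(p_\rho,\theta)\big).
\]
Its $C^q$ norm in $\theta$ is at most $c(|p-p_\rho|+\rho^{-1}|\nabla p_\rho|+\rho^{-1})$. Since $p$ is bounded and of bounded variation, this function is uniformly bounded and has integral $O(1/\rho)$ on the support of $\zeta$. Its $L^2$ norm is therefore $O(\rho^{-1/2})$, and Lemma \ref{trace} applies.
\end{proof}

Finally we record some consequences of (a). By (\ref{area}), applied to a set and to its complement, $T$ preserves $S$. Since $n\circ T=-n$ almost everywhere, $C$ and $-C$ have the same surface area measure. By Minkowski's uniqueness theorem $C$ has a centre of symmetry, which we take as the origin. Then $w(x)=2x\cdot n(x)$, and
\begin{equation}\label{tau}
\tau x:=-Tx=2(x\cdot n(x))n(x)-x
\end{equation}
is the reflection of $x$ in the foot $h(n(x))n(x)$ of its tangent hyperplane. The map $\tau$ preserves $S$, $|x|$ and, almost everywhere, $n$. For $x\in\Gamma$ the segment $[x,\tau x]$, and in particular the foot, lies in $\partial C$. Applying this on a facet we see that
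\begin{equation}\label{aP}
\text{(a) implies }C\in\mathfrak P_d .
\end{equation}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{asym}]
Take $M$ and $K$ as in (\ref{lusin}), with $K$ disjoint from the set $Z$ of Lemma \ref{T}. For a real amplitude $a$ on $M\times\Sigma$,
\begin{equation}\label{triple}
\|R_\rho a\|^2=\rho^N\iiint a(x,\theta)a(y,\theta)e(\rho\Psi)\,dS(y)\,d\theta\,dS(x),\qquad\Psi:=\theta\cdot(y-x).
\end{equation}

\emph{Step 1: the critical points.} A point $(x,y,\theta)$ is critical for $\Psi$ when $\theta$ is normal to $M$ at $x$ and at $y$, and $y-x$ is a multiple of $\theta$. At such a point let $H$ be the Hessian of $\Psi$ in the $2N$ variables $(y,\theta)$, computed in orthonormal bases, and let $\sgn H$ be its signature.

If $x,y\in K$, the point is critical exactly when $\theta=\pm n(x)$ and either $y=x$ or $y=Tx$. Let $\theta=n(x)$ and $y=x-t\theta$. If $\theta$ and $y$ receive tangential increments $u$ and $v$, then up to second order
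\[
\Psi=-t+\tfrac12t|u|^2+u\cdot v-\tfrac12(\theta\cdot n(y))\,W(y)v\cdot v .
\]
So $H$ is a direct sum of the blocks
\[
\begin{pmatrix}0&1\\1&-\kappa_i(x)\end{pmatrix}\ \text{ if }y=x,\qquad
\begin{pmatrix}w(x)&1\\1&\kappa_i(Tx)\end{pmatrix}\ \text{ if }y=Tx .
\]
By Lemma \ref{T},
\begin{equation}\label{hess}
(\Psi,\ |\det H|,\ \sgn H)=
\begin{cases}(0,\ 1,\ 0)&\text{if }y=x,\\ (-w(x),\ 1/J(x),\ 2m(x))&\text{if }y=Tx.\end{cases}
\end{equation}
For $\theta=-n(x)$ the signs of $\Psi$ and $H$ are reversed.

By compactness, $K$ has a compact neighbourhood $U$ in $M$ such that $H$ is invertible at all critical points with $x,y\in U$. We give $M$ the smooth structure of the parameter $\omega$ in (\ref{lusin}), and write $z$ for coordinates of $x$ and $\xi$ for coordinates of $(y,\theta)$. We cover $U\times U\times\Sigma$ by finitely many small coordinate boxes of two kinds. In a box of the first kind, $|\nabla\Psi|\ge c$. In a box of the second kind, given by the implicit function theorem, $\Psi_{\xi\xi}$ is close to a fixed invertible matrix, $\Psi(z,\cdot)$ has a single critical point $\xi(z)$, of class $C^1$ in $z$, and
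\begin{equation}\label{grad}
|\nabla_\xi\Psi(z,\xi)|\ge c|\xi-\xi(z)| .
\end{equation}
In particular, for $x\in U$ the set $\mathcal C(x)$ of the pairs $(y,\theta)\in U\times\Sigma$ with $(x,y,\theta)$ critical has bounded cardinality, and $|\det H|\ge c$ there.

\emph{Step 2: stationary phase.} Suppose that $a$ is supported in $U\times\Sigma$ and vanishes for $|\theta\cdot n(x)|<1/4$, and that the density of $a\,dS$ with respect to $d\omega$ is smooth in $(\omega,\theta)$. We claim that
\begin{equation}\label{sp}
\|R_\rho a\|^2=\int_U\sum_{(y,\theta)\in\mathcal C(x)}\frac{a(x,\theta)a(y,\theta)}{|\det H|^{1/2}}\,e\Big(\rho\Psi+\frac{\sgn H}8\Big)\,dS(x)+o(1).
\end{equation}
The phase is only $C^2$, so we first smooth it. Using charts and a partition of unity, mollify $r$ at scale $\rho^{-1/2}$ with a kernel whose moments of orders $1$ and $2$ vanish. The resulting $r_\rho$ satisfies
\begin{equation}\label{moll}
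\|r-r_\rho\|_{C^j}=o(\rho^{(j-2)/2})\quad(j\le2),\qquad \|r_\rho\|_{C^j}=O(\rho^{(j-2)/2})\quad(j\ge2).
\end{equation}
Replacing $r$ by $r_\rho$ in the exponential of $R_\rho a$ multiplies $a$ by $e(\rho(r-r_\rho)(\omega)\,\theta\cdot\omega)$. This factor tends to $1$ in $C^q(\Sigma)$, uniformly in $\omega$. By Lemma \ref{trans} we may therefore replace $\Psi$ in (\ref{triple}) by the corresponding smooth phase $\Psi_\rho$, with an error $o(1)$. A partition of unity now reduces (\ref{triple}) to integrals
\[
\rho^N\iint A(z,\xi)e(\rho\Psi_\rho(z,\xi))\,d\xi\,dz,
\]
with $A$ smooth, independent of $\rho$, and supported in one box.

In a box of the first kind, (\ref{moll}) shows that each integration by parts gains at least $\rho^{-1/2}$. So the integral tends to zero.

In a box of the second kind put $\Lambda(z)=\Psi(z,\xi(z))$, $H_z=\Psi_{\xi\xi}(z,\xi(z))$ and $\xi=\xi(z)+\rho^{-1/2}v$. The inner integral, with the factor $\rho^N$, becomes
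\[
e(\rho\Lambda(z))\int_{\mathbb R^{2N}}A(z,\xi(z)+\rho^{-1/2}v)\,e(Q_\rho(v))\,dv,\qquad Q_\rho(v)=\rho(\Psi_\rho(z,\xi)-\Lambda(z)).
\]
By (\ref{moll}), $Q_\rho(v)\to\frac12H_zv\cdot v$ locally uniformly, and the derivatives of $Q_\rho$ of each order $\ge2$ are uniformly bounded. By (\ref{grad}) and (\ref{moll}), for large $\rho$ we have $|\nabla Q_\rho(v)|\ge c|v|$ on the part of the support where $|v|\ge1$. After $2N+1$ integrations by parts, the region $|v|\ge L$, smoothly cut off, contributes $O(1/L)$ uniformly in $\rho$ and $z$. Hence the last integral converges, boundedly in $z$, to the Fresnel integral
\[
A(z,\xi(z))\,|\det H_z|^{-1/2}e(\sgn H_z/8).
\]

It remains to integrate in $z$. The function $\Lambda$ is $C^1$, so it maps Lebesgue measure on $\{\nabla\Lambda\ne0\}$ to an absolutely continuous measure. By the Riemann--Lebesgue lemma this set contributes $o(1)$. Since $\nabla\Lambda(z)=\nabla_z\Psi(z,\xi(z))$, the remaining $z$ are those for which $(z,\xi(z))$ is critical for $\Psi$. The density of $dS(y)\,d\theta$, which is contained in $A$, converts $|\det H_z|^{-1/2}$ into $|\det H|^{-1/2}$. Summing over the boxes we obtain (\ref{sp}).

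\emph{Step 3: return to $\partial C$.} Let $a_0=\chi_K\beta(\theta\cdot n)$. Since $K$ is compact, there are amplitudes $a_j=f_j(x)\beta(\theta\cdot n_j(x))$ as in Step 2, with $n_j\to n$ uniformly and $f_j\to\chi_K$ boundedly at every point of $M$. Then $[a_j-a_0]\to0$. As $j\to\infty$, the left side of (\ref{sp}) converges uniformly in $\rho$, by Lemma \ref{trans}. So does the integral on the right, by Step 1 and dominated convergence. Thus (\ref{sp}) holds for $a_0$, and by (\ref{hess}) it reads
\[
\|R_\rho a_0\|^2=2S(K)-2\int_{\{x\in\Gamma\cap K:\,Tx\in K\}}\sqrt J\,\cos\Big(2\pi\rho w-\frac\pi2m\Big)dS+o(1).
\]
The function $R_\rho a_0$ is the same for $X=M$ and for $X=\partial C$. By Lemma \ref{trans} on $\partial C$, the left side differs from $\|R_\rho(\beta(\theta\cdot n))\|^2$ by at most $c\sqrt\delta$, where $c$ is independent of $M$ and $K$. By (\ref{area}) and the Cauchy--Schwarz inequality, the integrals of $\sqrt J$ over $\Gamma\setminus K$ and over $\{x\in\Gamma:Tx\notin K\}$ are each at most $\sqrt{\delta S(\partial C)}$. Since $\delta$ is arbitrary, Lemma \ref{tangent} completes the proof.
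\end{proof}

\begin{proof}[Proof of Lemma \ref{C1}]
Locally $\partial C$ is the graph of a $C^1$ convex function over a cube. Since $\Gamma$ is dense, (\ref{quad}) holds at all points of this graph. The gradient of a convex function has locally bounded variation. So $n$ is continuous and of bounded variation over almost every segment parallel to a coordinate axis. Summing (\ref{quad}) along finer and finer partitions shows that $w$ is constant on these segments. By continuity it is constant over the cube.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
By Lemma \ref{T} and symmetry, for almost every $x$ with $m(x)=0$ the boundary is also twice differentiable at $\tau x$, and $m(\tau x)=0$. Fix such an $x$, and put $v=n(x)$ and $p=h(v)v=(x+\tau x)/2$. Represent the part of $\partial C$ facing $v$ as the graph of a convex function $\phi\ge0$ over the tangent hyperplane at $x$. For small tangent vectors $z$,
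\[
0\le\phi(p+z)\le\tfrac12\phi(x+z)+\tfrac12\phi(\tau x+z)=o(|z|^2).
\]
By convexity, the subgradients of $\phi$ at $p+z$ are $o(|z|)$.

Suppose that $v'\in n(\Gamma)$ makes a small angle $\alpha>0$ with $v$. The foot $h(v')v'$ lies in $\partial C$ and has outer normal $v'$. It lies over a point $p+z$ with $|z|=h(v')\sin\alpha$, where $\phi$ has a subgradient of length $\tan\alpha\ge c|z|$. This is impossible for small $\alpha$, so $v$ is isolated in $n(\Gamma)$. The normals at points near $x$ are close to $v$, hence almost all of them equal $v$. Thus $\partial C$ is flat near $x$.
\end{proof}

The next proof borrows two ideas. One is to test a positive divergence-free tensor against the solution of a Monge--Amp\`ere equation, as in the work of D.~Serre \cite{Se}. The other is P.-L.~Lions' observation \cite{L} that a reverse H\"older inequality forces a measure to be atomic.

We use the solution of the smooth Minkowski problem \cite{CY}: for every positive even $\psi\in C^\infty(\Sigma)$ there is an origin-symmetric convex body whose support function $\gamma$ is smooth on $\Sigma$ and satisfies
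\begin{equation}\label{mink}
A:=\nabla^2\gamma+\gamma I>0,\qquad\det A=\psi .
\end{equation}
The derivatives are taken on the sphere.

\medskip
\begin{proof}[Proof of Lemma \ref{top}]
If $x\in\Gamma$ and $m(x)=N$, then the segment $[x,\tau x]\subset\partial C$ reduces to a point. So $x$ belongs to
\[
E:=\{x\in\Gamma:n(x)=x/|x|\}.
\]
On $E$ we have $w(x)=2|x|$. Let $\mu$ be the image of $S|_E$ under $x\mapsto|x|$. We must show that $\mu$ is concentrated on a countable set.

The hypersurface $\partial C_\varepsilon$ is $C^{1,1}$; let $W_\varepsilon\ge0$ be its shape operator. Let $\nu_\varepsilon$ be the image of $\tr W_\varepsilon\,dS$ under $x\mapsto|x|$. The masses of these measures are bounded, by Minkowski's formula $\int(x\cdot n)\tr W_\varepsilon\,dS=N\,S(\partial C_\varepsilon)$. Fix a sequence $\varepsilon\to0$ along which $\nu_\varepsilon$ converges weakly to a finite measure $\nu$.

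Let $\gamma$ satisfy (\ref{mink}) and let $0\le F\in C_c^1(\mathbb R)$. The divergence theorem on $\partial C_\varepsilon$, for the Lipschitz tangent field $F(|x|)\nabla\gamma(n(x))$, gives
\begin{align*}
\int_{\partial C_\varepsilon}F(|x|)\tr(A(n)W_\varepsilon)\,dS
={}&\int_{\partial C_\varepsilon}F(|x|)\gamma(n)\tr W_\varepsilon\,dS\\
&-\int_{\partial C_\varepsilon}\frac{F'(|x|)}{|x|}\,x\cdot\nabla\gamma(n)\,dS .
\end{align*}
By (\ref{parallel}) and $S(\partial C_\varepsilon)\to S(\partial C)$, the last integral tends to the same integral over $\partial C$. That integral is zero, because $\tau$ preserves $S$ and changes the sign of the integrand.

The integrand on the left is non-negative. On the set of the points $y=x+\varepsilon n(x)$ with $x\in E$, the normal is $y/|y|$, so $W_\varepsilon=|y|^{-1}I$ almost everywhere there. Keeping only this set and using (\ref{parallel}), we get in the limit
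\[
\int_EF(|x|)\tr A(x/|x|)\,dS\le c\|\gamma\|_\infty\int F\,d\nu .
\]
Let $Q$ be a compact interval with $\mu(Q)>0$, and let $\Omega\subset\Sigma$ be the radial projection of $\{x\in E:|x|\in Q\}$. The radial projection is bi-Lipschitz, and $\tr A\ge N\psi^{1/N}$. Letting $F$ decrease to $\chi_Q$ we obtain
\begin{equation}\label{abp}
\int_\Omega\psi^{1/N}d\theta\le c\|\gamma\|_\infty\,\nu(Q).
\end{equation}

Since $\Omega=-\Omega$, we can let $\psi$ run through smooth even functions $\psi\ge1$ converging in $L^1$ to $1+|\Omega|^{-1}\chi_\Omega$. The bodies in (\ref{mink}) then have surface area $\int\psi\le c$, with $c$ independent of $Q$. By the isoperimetric inequality their volumes $d^{-1}\int\gamma\psi$ are bounded too. Also $\gamma(\theta)\ge|\theta\cdot y|$ for every point $y$ of the body, so that
\[
\|\gamma\|_\infty\le c\int_\Sigma\gamma\le c\int_\Sigma\gamma\psi\le c .
\]
Now (\ref{abp}) gives $|\Omega|^{1-1/N}\le c\,\nu(Q)$, and therefore
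\[
\mu(Q)\le c\,\nu(Q)^{1+1/(N-1)} .
\]
By monotone limits this holds for all bounded intervals.

Given $\delta>0$, remove from $\mathbb R$ the finitely many atoms of $\nu$ of mass at least $\delta$. What remains is a countable disjoint union of bounded intervals of $\nu$-measure less than $\delta$. Its $\mu$-measure is thus at most $c\,\delta^{1/(N-1)}\nu(\mathbb R)$. Hence $\mu$ is concentrated on the atoms of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{area}) with $A=\partial C$,
\[
\Delta:=S(\partial C)-\int_\Gamma\sqrt J\,dS\ \ge\ \frac12S(\partial C\setminus\Gamma)+\frac12\int_\Gamma(1-\sqrt J)^2\,dS .
\]
So $\Delta\ge0$, and $\Delta=0$ if and only if (a) holds. Theorem \ref{asym} can be written as
\begin{equation}\label{square}
\Phi(\rho)=\Delta+\frac12\int_\Gamma\sqrt J\,\big|e(\rho w)-i^{m}\big|^2\,dS+o(1).
\end{equation}
Since $\Phi$ is bounded and non-negative, (\ref{parseval}) shows that $C$ is irregular if and only if there is a sequence $\rho_j\to\infty$ with $\Phi(\rho_j|k|)\to0$ for every $k\ne0$.

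Conditions (a), (b) and (c) provide such a sequence, by (\ref{square}) and dominated convergence. Conversely, suppose that such a sequence exists. Then $\Delta=0$, which is (a). Along a diagonal subsequence, $e(\rho_j|k|w)\to i^m$ almost everywhere for every $k\ne0$. As in the case of the ball \cite{PS}, we compare $|k|=1$ with $|k|=2$ and find $i^{2m}=i^m$. This gives (b), and then (c).

If $w$ is countably valued on $\partial C$, with values $w_1,w_2,\dots$, then (c) holds. Indeed, Dirichlet's theorem gives integers $\rho_j\ge j$ such that $\rho_j|k|w_l$ is within $1/j$ of an integer whenever $|k|\le j$ and $l\le j$.

Now assume (a) and (b). If $\partial C$ is $C^1$ outside a closed null set, then $w$ is countably valued by Lemma \ref{C1}. If $d\le4$, then $m=0$ almost everywhere, and if $d=5$, then $m\in\{0,d-1\}$ almost everywhere. In these cases $w$ is countably valued by Lemmas \ref{flat} and \ref{top}.
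\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
For a polytope $m=0$ and $J=1$ almost everywhere, and $w$ takes finitely many values. So $P$ is irregular if and only if $T$ maps the relative interior of every facet $F$ into $P$. In that case the opposite face $F'$ contains the orthogonal translate of $F$. Hence $F'$ is a facet and, exchanging $F$ and $F'$, it equals this translate. The converse is clear. The condition implies $P\in\mathfrak P_d$ by (\ref{aP}), and follows from it by (\ref{tau}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{low}]
The conditions in (i) and (ii) are necessary by (\ref{aP}), (b), Lemma \ref{flat} and the first lines of the proof of Lemma \ref{top}. Conversely, let $C\in\mathfrak P_d$ be centred at the origin. Inside a facet we have $Tx\in C$, $J=1$ and $m=0$. At almost every point where $n(x)=x/|x|$ we have $Tx=-x$, $w=2|x|$ and $W=|x|^{-1}I$, so $J=1$ and $m=d-1$. Thus the conditions in (i) and (ii) imply (a) and (b).

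For (iii), let $C$ be planar and irregular. The function $|x|^2$ is Lipschitz along $\partial C$. By (i), its derivative has integral zero over each side, and the arc between two extreme points is a union of whole sides up to a null set. So the extreme points lie on a circle centred at the origin, and they form a closed symmetric null set. Conversely, the convex hull of such a set satisfies the conditions in (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
Let $C$ be irregular and centred at the origin. If $\partial C$ is $C^1$, then $w=2h(n)$ is constant by Lemma \ref{C1}. If $C$ is strictly convex, then $\tau x=x$ almost everywhere, so the Lipschitz function $|x|$ has zero gradient almost everywhere on $\partial C$. In both cases $C$ is a ball. A ball satisfies (a) and (c), and has $m=d-1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rate}]
The facets of $P$ come in pairs $F\pm\frac12w_Fv$, where $v$ is a unit vector and $F\subset v^\perp$. Let $\xi$ be the projection of $\rho\theta$ on $v^\perp$. The contribution of one pair to $R_\rho(\theta\cdot n)$ has modulus
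\[
2\rho^{N/2}\,|\theta\cdot v|\,|\sin(\pi\rho w_F\theta\cdot v)|\,|\widehat{\chi_F}(\xi)|,
\]
where the Fourier transform is taken in $v^\perp$. Its squared norm is at most
\begin{align*}
&8\int_{|\xi|<\rho}\sin^2\big(\pi w_F\sqrt{\rho^2-|\xi|^2}\big)|\widehat{\chi_F}(\xi)|^2\,d\xi\\
&\qquad\le c\sin^2(\pi\rho w_F)+c\int\min\big(1,|\xi|^4\rho^{-2}\big)|\widehat{\chi_F}(\xi)|^2\,d\xi .
\end{align*}
Since $\|\chi_F(\cdot+y)-\chi_F\|_2^2\le c|y|$, we have $\int_{|\xi|>s}|\widehat{\chi_F}|^2\le c/s$. So the last integral is $O(\rho^{-1/2})$, and by (\ref{div})
\[
\Phi(\rho)\le c\sum_F\sin^2(\pi\rho w_F)+c\rho^{-1/2}.
\]
For a positive integer $u$ put $Q=\prod_F\prod_{l=1}^{u^2}\lceil u/\sqrt l\,\rceil$. By Stirling's formula $Q\le e^{cu^2}$. The box principle, applied to $0,u^2,\dots,Qu^2$, gives an integer $\rho_u$ with $u^2\le\rho_u\le Qu^2$ such that $\rho_u\sqrt l\,w_F$ is within $\sqrt l/u$ of an integer, for all $F$ and all $l\le u^2$. Then (\ref{parseval}) yields, for $u\ge2$,
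\[
\rho_u^{1-d}\|D_P^{\rho_u}\|^2\le c\sum_{k\ne0}\frac{\min(1,|k|^2u^{-2})}{|k|^{d+1}}+c\rho_u^{-1/2}\le\frac cu\le c\log^{-1/2}\rho_u .
\]
\end{proof}

One point remains open. The equivalence in Theorem \ref{main} holds for all convex bodies, but we know no body which satisfies (a) and (b) and violates (c). We have not been able to exclude one when $d\ge6$ and the closure of the set of singular boundary points has positive measure. By Lemmas \ref{flat} and \ref{top}, it would be enough to prove that (a) and (b) make $w$ countably valued on the set where $0<m<d-1$.

\end{document}
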